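# A short proof of the edge bound for minimal matching covered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Lu and Zhang proved that a minimal matching covered graph on $n\ge6$ vertices has at most $(5n-10)/2$ edges, and determined the extremal graphs. We give a short proof of the full theorem that assumes only the theorems of Tutte and Hall. It rests on a stronger inequality, in which a long alternating cycle lowers the bound.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. An edge is *allowed* if it lies in a perfect matching. A connected graph $G$ with at least two vertices is *matching covered* if all its edges are allowed. An edge $e$ of such a graph is *removable* if $G-e$ is matching covered, and $G$ is *minimal* if it has no removable edge. Parallel edges are removable, so minimal graphs are simple.

A graph on at least four vertices is *bicritical* if deleting any two vertices leaves a graph with a perfect matching. A subgraph $H$ of $G$ is *conformal* if $G-V(H)$ has a perfect matching, possibly empty.

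For $k\ge2$, let $\Theta_k$ consist of $k$ internally disjoint paths $au_iv_ib$, $1\le i\le k$. Let $G_k$ be obtained from $\Theta_k$ by adding all the edges $av_i$ and $bu_i$.

**Theorem 1** (He, Lu and Zhang [4, Theorem 1.2]). *Let $G$ be a minimal matching covered graph with $n\ge6$ vertices and $m$ edges. Then $m\le(5n-10)/2$, with equality if and only if $G\cong G_k$ for some $k\ge2$.*

The theorem is stated in [4] for nonbipartite graphs, because Lovász and Plummer [6] had proved $m\le(3n-6)/2$ for bipartite ones. We do not need this distinction.

**The known proof.** The only earlier proof I know is that of [4]. It is an induction over tight cut contractions, and it imports three substantial results:

- the bound $(5n-10)/2$ for edge-minimal bicritical graphs, due to Lovász and Plummer [7, Corollary 5.4.16];
- the determination of the graphs attaining that bound, due to Zhang, Wang and Yuan [9];
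- the theorem that every edge of a brace on at least six vertices is removable [3].

**What is new.** The proof below uses none of these results. It also needs no tight cuts, bricks or braces, and no ear decomposition theorem. We show directly that a minimal matching covered graph with $p$ maximal barriers and a conformal cycle of length $2\ell$ satisfies

$$m\le \tfrac32 n+p-\ell-2. \tag{1}$$

Since $p\le n$ and we can take $\ell\ge3$, the bound follows. Equality excludes conformal cycles longer than six, and this quickly determines the graph. The first two imported results and the bipartite bound come out as by-products.

Lemma 2 is classical, and we include its standard proof. Growing a conformal subgraph by odd paths, treating these paths as edges, and tracking how the maximal barriers split are ideas from the ear decomposition theory of Lovász and Plummer [7, Section 5.4], where their bicritical bound appears; see also [1]. The contribution here is inequality (1), its direct proof, and its use to settle the equality case.

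Sections 2–5 contain the whole proof of Theorem 1. An appendix, which that proof does not need, derives the two companion theorems of [4].

## 2. Maximal barriers

We use Tutte's theorem [8] in this form: a graph of even order with no perfect matching has a vertex set $S$ whose deletion leaves at least $|S|+2$ odd components.

Let $H$ have a perfect matching. A *barrier* is a nonempty vertex set $B$ such that $H-B$ has at least, and hence exactly, $|B|$ odd components. Every perfect matching matches $B$ bijectively to these components. Each single vertex is a barrier. By Tutte's theorem, distinct vertices $u,v$ lie in a common barrier if and only if $H-u-v$ has no perfect matching.

Call $H$ *elementary* if its allowed edges form a connected spanning subgraph.

**Lemma 2** (Kotzig, Lovász; see [7, Section 5.2]). *Let $B$ be a maximal barrier of an elementary graph $H$.*

*(a) If $Q$ is a component of $H-B$ and $v\in V(Q)$, then $Q-v$ has a perfect matching.*

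*(b) If $u\in B$ and $v\notin B$, then $H-u-v$ has a perfect matching.*

*Proof.* (a) If $Q$ is even, then $B\cup\{v\}$ is a larger barrier. If $Q$ is odd and $Q-v$ has no perfect matching, take a set $S$ given by Tutte's theorem for $Q-v$. Then $B\cup S\cup\{v\}$ is a larger barrier.

(b) Take the union of all perfect matchings of $H$, with multiplicities, and shrink each component of $H-B$ to a vertex, discarding loops. The result is a connected regular bipartite multigraph. In it, every nonempty proper subset $X$ of $B$ therefore has more than $|X|$ neighbours. By Hall's theorem, $B\setminus\{u\}$ can be matched to the components not containing $v$. Complete this matching using (a). ∎

By (b), the maximal barriers of an elementary graph $H$ partition $V(H)$. Call them its *classes*, and let $p(H)$ be their number. For distinct vertices $u,v$,

$$u,v\text{ lie in different classes}\iff H-u-v\text{ has a perfect matching.}\tag{2}$$

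Adding edges keeps a graph elementary and, by (2), can only refine the partition. If $H$ is bipartite, its two sides are barriers of the largest possible size, so $p(H)=2$.

## 3. A sparse spanning subgraph

For an elementary graph $H$, put

$$\varphi(H)=|E(H)|-\tfrac32|V(H)|-p(H).$$

**Lemma 3.** *Let $H$ be an elementary spanning subgraph of a graph $K$. Then some graph $H'$ with $H\subseteq H'\subseteq K$ has the same classes as $K$ and satisfies $\varphi(H')\le\varphi(H)$.*

*Proof.* Suppose that a class $B$ of $H$ splits in $K$. Then $B$ is not a barrier of $K$, so some edge $xy$ of $K$ joins two different components $X\ni x$ and $Y\ni y$ of $H-B$.

Take a perfect matching of $H$, and let $u,v\in B$ be the vertices it matches into $X$ and $Y$. Replace its edges that meet $X\cup Y$ by $xy$ and perfect matchings of $X-x$ and $Y-y$, which exist by Lemma 2(a). This gives a perfect matching of $(H+xy)-u-v$.

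So $B$ already splits in $H+xy$, and $\varphi(H+xy)\le\varphi(H)$. Repeat until no class splits in $K$. ∎

**Proposition 4.** *Let $G$ be a matching covered graph with $n$ vertices and a conformal cycle of length $2\ell$. Then $G$ has an elementary spanning subgraph with the same classes as $G$ and at most $\frac32n+p(G)-\ell-2$ edges. Every edge of $G$ outside this subgraph is removable.*

In particular, (1) holds when $G$ is minimal.

*Proof.* The cycle is elementary and has $\varphi=2\ell-3\ell-2=-\ell-2$. Among the conformal elementary subgraphs $H$ with $\varphi(H)\le-\ell-2$, choose one with the most vertices. We claim that $H$ is spanning.

Suppose not. Let $M$ be a perfect matching of $G-V(H)$. Let $N$ be a perfect matching of $G$ containing an edge with exactly one end in $H$. The path components of $M\mathbin\triangle N$ have odd length, pair up the vertices of $H$, and have no interior vertex in $H$. Call such a path *long* if it has more than one edge. There are $q\ge1$ long paths.

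For each long path $P$, add to $H$ a new edge $e_P$ joining the ends of $P$. The resulting graph $H_1$ has $\varphi(H_1)\le\varphi(H)+q$. Let $K$ be the union of $H_1$ and the one-edge paths. These paths and the edges $e_P$ form a perfect matching of $K$. By Lemma 3 and (2), there is a graph $H_2$ with $H_1\subseteq H_2\subseteq K$ in which every $e_P$ is allowed, and

$$\varphi(H_2)\le\varphi(H)+q.$$

Now replace each $e_P$ in $H_2$ by $P$. This gives a subgraph $H_3$ of $G$, which is conformal because the remaining vertices are matched by $M$. Since the paths are odd, each matching of $H_2$ gives a matching of $H_3$ that misses exactly the same vertices. This has two consequences.

- $H_3$ is elementary. Indeed, each $e_P$ lies in one perfect matching of $H_2$ and is avoided by another (any perfect matching of $H$), so every edge of $P$ is allowed. The other allowed edges of $H_2$ stay allowed.
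- By (2), vertices in different classes of $H_2$ lie in different classes of $H_3$. Hence $p(H_3)\ge p(H_2)$.

Each replacement adds $2j$ vertices and $2j$ edges for some $j\ge1$, so it lowers $|E|-\frac32|V|$ by at least $1$. Thus $\varphi(H_3)\le\varphi(H_2)-q\le\varphi(H)$, contrary to the choice of $H$.

So $H$ is spanning, and Lemma 3 with $K=G$ gives the required subgraph $H'$. By (2), $H'-u-v$ has a perfect matching for every edge $uv$ of $G$. Hence every graph between $H'$ and $G$ is matching covered. ∎

## 4. Graphs without long conformal cycles

**Lemma 5.** *A simple matching covered graph $G$ on $n\ge6$ vertices has a conformal cycle of length at least six. If $n\ge8$ and no conformal cycle is longer than six, then, after relabelling, $\Theta_k\subseteq G\subseteq G_k+ab$, where $n=2k+2$.*

*Proof.* If $M$ is a perfect matching, every edge $e\notin M$ lies on an $M$-alternating cycle: take the symmetric difference with a perfect matching containing $e$. Such cycles are conformal, so conformal cycles exist. We may assume that none is longer than six.

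**Claim.** *Let $C$ be a longest conformal cycle and $M$ a perfect matching of $G-V(C)$. Let $xy$ be an edge with $x\in V(C)$ and $y\notin V(C)$. Then $C$ is a hexagon, and the $M$-partner of $y$ is adjacent to the vertex of $C$ opposite $x$.*

Write $C=c_0c_1\cdots$ with $c_0=x$. Extend $M$ by $c_0c_1,c_2c_3,\dots$, and write $w'$ for the partner of a vertex $w$. Let $D$ be an $M$-alternating cycle through $xy$. It contains $c_0c_1$ and $yy'$.

If $D$ contained no other $M$-edge of $C$, it would meet $C$ only in $c_0c_1$, and $C\mathbin\triangle D$ would be a longer conformal cycle. So $D$ has at least three $M$-edges. Hence $C$ and $D$ are hexagons, and $D=c_0yy'zz'c_1c_0$ with $z\in\{c_2,c_3,c_4,c_5\}$.

If $z$ is $c_2$, $c_4$ or $c_5$, then the path $c_0yy'z$ is closed to a conformal 8-cycle by, respectively,

$$c_2c_1c_3c_4c_5c_0,\qquad c_4c_3c_2c_1c_5c_0,\qquad c_5c_4c_3c_2c_1c_0 .$$

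So $z=c_3$, which proves the Claim.

As $G$ is connected, a longest conformal cycle either spans $G$ or has an edge leaving it. In both cases it is a hexagon. This proves the first assertion.

Now let $n\ge8$. Write this hexagon as $au_1v_1bv_2u_2a$, where $a$ has a neighbour outside it. Let $M$ be a perfect matching of $G-a-b$ containing $u_1v_1$ and $u_2v_2$. By the Claim, the edges of $M$ that contain a neighbour of $a$ or $b$ can be written $u_1v_1,\dots,u_kv_k$, where $k\ge3$ and each $au_iv_ib$ is a path. These paths form a copy of $\Theta_k$.

Suppose that $u_1$ has a neighbour $y\notin\{a,b,v_1\}$. Swapping the indices $2$ and $3$ if necessary, assume $y\notin\{u_2,v_2\}$. By the Claim for $au_1v_1bv_2u_2a$, the $M$-partner $y'$ of $y$ is adjacent to $v_2$. Then $G$ has a conformal cycle longer than six:

$$\begin{array}{ll}
a\,u_2v_2\,y'y\,u_1v_1\,b\,v_3u_3\,a&\text{if }y\notin\{u_3,v_3\},\\
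a\,u_2v_2\,v_3\,b\,v_1u_1\,u_3\,a&\text{if }y=u_3,\\
a\,u_2v_2\,b\,v_1u_1\,v_3u_3\,a&\text{if }y=v_3.
\end{array}$$

So no such $y$ exists. By symmetry, each edge $u_iv_i$ forms a component of $G-a-b$. Since $G$ is connected, there are no other components. Thus $G\subseteq G_k+ab$. ∎

## 5. Proof of Theorem 1

Let $2\ell$ be the greatest length of a conformal cycle of $G$. Lemma 5 gives $\ell\ge3$, so by (1),

$$m\le\tfrac32n+p(G)-\ell-2\le\tfrac52n-5 .$$

Suppose equality holds. Then $\ell=3$ and $p(G)=n$. By (2), deleting two vertices never isolates a vertex, so every degree is at least $3$.

If $n\ge8$, Lemma 5 gives $G\subseteq G_k+ab$ with $n=2k+2$. The degree condition forces $G\supseteq G_k$. Since $m=5k$, we get $G=G_k$.

If $n=6$, the complement of $G$ has five edges and maximum degree at most $2$. It therefore consists of one path and at most one cycle. Writing $P_j$ for the path on $j$ vertices, the possibilities are:

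| complement | $G$ |
|---|---|
| $P_6$ | the triangular prism plus an edge |
| $C_3\cup P_3$ | $K_{3,3}$ plus an edge |
| $C_5\cup P_1$ | the wheel with five spokes |
| $C_4\cup P_2$ | $G_2$ |

In the first two graphs the extra edge is removable. In the wheel every spoke is removable, because each rim edge lies in two perfect matchings that use different spokes. So $G\cong G_2$.

Conversely, $G_k$ has $2k+2$ vertices and $5k$ edges. Its perfect matchings consist of one pair $\{au_i,bv_i\}$ or $\{av_i,bu_i\}$ together with all $u_jv_j$, $j\ne i$. So it is matching covered. After deleting one edge of such a pair, the other is not allowed. After deleting $u_jv_j$, the edges $au_i$ with $i\ne j$ are not allowed. So $G_k$ is minimal. ∎

**By-products.** For bipartite $G$ we have $p(G)=2$, and (1) gives the bound $(3n-6)/2$ of [6]. If $G$ is instead an edge-minimal bicritical graph with $n\ge6$, then the subgraph in Proposition 4 is bicritical, so it equals $G$. The argument above gives $m\le(5n-10)/2$ again. Equality forces $G_k$ or the wheel with five spokes, since the prism is bicritical and $K_{3,3}$ plus an edge is not. This recovers the results that [4] imports from [7] and [9].

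## Appendix. The two companion theorems

Let $H_k=G_k-av_1-bu_1$. Let $\mathcal G_k$ be the family of graphs built as follows. Take three vertices $s_1,s_2,s_3$, two triangles and $G_k-b$, all disjoint. Join each triangle to $\{s_1,s_2,s_3\}$ by a matching of size three. Join each $u_i$ and each $v_i$ to exactly one $s_j$, so that $u_i$ and $v_i$ receive different ones and every $s_j$ is used.

**Theorem 6** ([4, Theorems 1.3 and 1.4]). *Let $G$ be a minimal matching covered graph with $n$ vertices and $m$ edges.*

*(a) If $n\ge6$ and $G$ is not bicritical, then $m\le\frac52n-7$. The extremal graphs are the $H_k$, $k\ge2$.*

*(b) If $n\ge14$ and $G$ is 3-connected, then $m\le\frac52n-13$. The extremal graphs are the members of the $\mathcal G_k$, $k\ge2$.*

The count (3) below and the identification of $\mathcal G_k$ follow [4]. Proposition 4 and Lemma 5 shorten the rest. For (b) only, we need, as does [4], a theorem of Lovász [5] (see also [2]): *every 3-connected bicritical graph other than $K_4$ and the triangular prism has a removable edge.*

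**Splitting at a class.** A matching covered graph has no cut vertex $v$, since all perfect matchings would match $v$ into the same component.

Let $B$ be a class of $G$ of size $\beta\ge2$. It is independent, since an edge inside it would not be allowed. For each component $Q$ of $G-B$, form $G_Q$ by shrinking $V(G)\setminus V(Q)$ to a vertex. Form the bipartite graph $J$, with sides $A$ and $B$, by shrinking each $Q$ to a vertex. Keep parallel edges, and call these graphs the *pieces*.

An edge set is a perfect matching of $G$ exactly when it restricts to a perfect matching of every piece. So the pieces are matching covered. Conversely, if the pieces are matching covered, then so is the whole graph. Indeed, a perfect matching of one piece extends through $J$ to all of them, and connectedness follows because $J$ is connected and no $G_Q$ has a cut vertex. Applying this to $G-e$, with the same vertex sets, shows that $e$ is removable in $G$ exactly when it is removable in every piece containing it.

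The graphs $G_Q$ partition $E(G)$, and their orders sum to $n$. Each has at most $\frac52|V(G_Q)|-5$ nonremovable edges, except that $K_4$ has one more. For order at least six, this follows from Proposition 4 and Lemma 5 (applied to the underlying simple graph). For orders two and four, it holds because parallel edges are removable.

Let $t$ count the $G_Q$ isomorphic to $K_4$, and let $r$ count the edges that are removable in their $G_Q$. Then

$$m\le\tfrac52n-5\beta+t+r.\tag{3}$$

As $G$ is minimal, these $r$ edges are nonremovable edges of $J$. None lies in a $K_4$ piece. Call an edge of $J$ *single* if no edge is parallel to it.

*Proof of (a).* Here $p(G)\le n-1$. Suppose first that $p(G)=n-1$, and let $B$ be the class of size two. Its vertices have degree at least $3$, since the two neighbours of a vertex of degree $2$ lie in a common class. The underlying simple graph of $J$ is a 4-cycle, so $J$ has at most two single edges. The $r$ edges are single, and each $K_4$ piece contains a further single edge. Hence $t+r\le2$, and (3) gives $m\le\frac52n-8$.

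If $p(G)\le n-2$, then (1) gives $m\le\frac52n-7$. Suppose equality holds. Then a longest conformal cycle is a hexagon.

- If $n\ge8$, then $\Theta_k\subseteq G\subseteq G_k+ab$ and $m=3k+2(k-1)$. Each of $av_i,bu_i$ is allowed only if the other is present. So $G\cong H_k$.
- If $n=6$, then $G$ is a hexagon $c_0\cdots c_5$ with two chords. Neither joins opposite vertices, as the other would be removable. So one is $c_0c_2$, say. As it is allowed, the other is $c_1c_3$ or $c_1c_5$. So $G\cong H_2$.

Conversely, $H_k$ has $5k-2$ edges and is minimal by the argument given for $G_k$. It has a vertex of degree $2$, so it is not bicritical. ∎

*Proof of (b).* By Lovász's theorem, $G$ has a class $B$ of size $\beta\ge2$. By 3-connectivity, every vertex of $A$ has at least three neighbours in $J$, so $\beta\ge3$.

*Case $\beta\ge5$.* The graph $J$ has a conformal cycle of length at least eight. Otherwise, as $J$ is bipartite, Lemma 5 would give adjacent vertices with only two neighbours each. By Proposition 4, $J$ has a connected spanning subgraph with at most $3\beta-4$ edges that contains the $r$ edges. It also contains an edge of each $K_4$ piece. So $t+r\le3\beta-4$, and (3) gives $m\le\frac52n-14$.

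For the other cases, let $e$ be any nonremovable edge of $J$. By Hall's theorem, some nonempty proper subset $X$ of $A$ has at most $|X|$ neighbours in $J-e$. In $J-e$, all vertices of $A$ have at least two neighbours, and at most one has only two. Hence $3\le|X|<\beta$.

*Case $\beta=4$.* Here $|X|=3$, so some $y\in B$ has at most one neighbour in $J-e$. Thus $y$ has exactly two neighbours in $J$, and $e$ is a single edge at $y$. It is the only one, as $y$ has degree at least $3$. Each vertex of $A$ has at most one non-neighbour in $B$, so there are at most two such vertices $y$. Hence $r\le2$. Since $t\le4$, (3) gives $m\le\frac52n-14$.

*Case $\beta=3$.* No such $e$ exists, so $r=0$. Also $t\le2$, since $t=3$ would give $n=12$. So (3) gives $m\le\frac52n-13$.

Equality thus forces $\beta=3$ and $t=2$, and the third graph $G_Q$ is minimal and attains the bound of Theorem 1. So it is some $G_k$. Its shrunk vertex is $a$ or $b$, since otherwise $\{a,b\}$ separates $G$; say it is $b$. Every component of $G-B$ has all three vertices of $B$ as neighbours. Moreover, $u_i$ and $v_i$ have no common neighbour $s\in B$, since $\{a,s\}$ would separate $G$. So $G\in\mathcal G_k$.

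Conversely, a member of $\mathcal G_k$ has $2k+10$ vertices and $5k+12$ edges. Its pieces at $B=\{s_1,s_2,s_3\}$ are $K_4$, $K_4$, $G_k$, and $K_{3,3}$ with parallel edges. So it is minimal matching covered. Any two vertices of $B$ are joined by three internally disjoint paths, one through each component. Every other vertex has paths to $s_1,s_2,s_3$ that share only their start; from $u_i$, go directly, through $v_i$, and through $a$. So the graph is 3-connected. ∎
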